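# Exact convergence of iterative proportional scaling on partition models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coons, Langer and Ruddy proved that iterative proportional scaling (IPS) finds the maximum likelihood estimate of a partition model in one cycle if the representing matrix has the Generalized Running Intersection Property (GRIP). We replace the GRIP by a strictly weaker condition and prove that it is necessary and sufficient for IPS to be exact at every step. For at most three partitions we characterize one-cycle convergence completely. For arbitrary matrices we prove a converse: if IPS terminates after $N$ steps, then rows of the matrix can be regrouped and completed to a GRIP matrix with at most $N^2$ partitions. Finally, every rational partition model with $\bar m$ distinct columns has a GRIP representation with fewer than $\sqrt{2\bar m}$ partitions. Our precise bound is attained for infinitely many $\bar m$, even when all representations are allowed.

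## 1 Introduction

Iterative proportional scaling (IPS) [DS40] approximates the maximum likelihood estimate (MLE) of a log-linear model. At each step it rescales the blocks of one partition of the state space to match the data. Usually the MLE is reached only in the limit. Haberman [Hab74] showed that for a hierarchical model one pass through the margins suffices if they are ordered with the running intersection property; see also [Vom99].

Coons, Langer and Ruddy [CLR] extended this to all partition models. Their main theorem says that IPS converges in one cycle on every matrix with the Generalized Running Intersection Property (GRIP). They asked two questions. Must a matrix satisfy the GRIP if, after each step, IPS returns the MLE for the partitions used so far? Does every partition model with rational MLE have a GRIP representation? Coons, Harrington and Paul [CHP24], building on [CS21], answered the second question for two-way quasi-independence models. The lack of a characterization of one-cycle convergence was recently noted in [DLL26].

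In this work we first determine how far the hypothesis of the main theorem of [CLR] can be weakened. We attach a polynomial to each block and impose a rowspan condition on its irreducible factors. We call this the Factorized Running Intersection Property (FRIP). It can be tested in polynomial time, and it holds if and only if IPS is exact at every step (Theorem 3.7). It is therefore the weakest sufficient condition for one-cycle convergence that, like the GRIP, passes to initial segments of the matrix. Some matrices satisfy the FRIP in every order of their partitions and the GRIP in none, so the first question has a negative answer. For contingency tables with fixed data, exactness at every step corresponds to Jiroušek's perfect sequences [Jir00].

We then turn to matrices on which IPS makes errors that later steps repair. For three partitions we characterize one-cycle convergence completely (Theorem 3.8). For any number of partitions we show that the GRIP is necessary for termination, up to regrouping rows (Theorem 5.3). We do not obtain a combinatorial characterization of one-cycle convergence for arbitrary matrices with four or more partitions.

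Finally we find how many steps are needed. A rational partition model with $\bar m\ge2$ distinct columns has a GRIP representation with at most
$$\kappa(\bar m)=\Big\lfloor \tfrac12\big(\sqrt{8\bar m-7}-1\big)\Big\rfloor$$
partitions. For triangular tables, no representation lets IPS terminate sooner (Theorem 5.4). This answers the second question affirmatively, in a sharp quantitative form. Figure 1 summarizes the implications.

$$
\begin{array}{ccccc}
\text{GRIP}&\overset{\text{Prop. 3.3}}{\Longrightarrow}&\text{FRIP}&\overset{\text{Thm. 3.7}}{\Longleftrightarrow}&\text{IPS is exact at every step}\\
&&&&\Downarrow\\
&&\text{rows regroup into a GRIP matrix}&\overset{\text{Thm. 5.3}}{\Longleftarrow}&\text{IPS terminates}
\end{array}
$$

*Figure 1: Relations between properties of a multipartition matrix.*

Section 2 collects definitions and the results we quote. Section 3 introduces the FRIP and proves the two characterizations. Section 4 treats hierarchical models and describes rational partition models by decision networks. Section 5 uses this description to prove the converse and the bound on the number of steps. Section 6 lists what remains open.

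## 2 Preliminaries

### 2.1 Partition Models

A **partition matrix** is a $0/1$ matrix with $m$ columns, no zero row, and exactly one $1$ in each column. The supports of its rows are its **blocks**. A **multipartition matrix** $A$ is a stack of partition matrices $A^1,\dots,A^k$. Let $\Delta\subset\mathbb R^m$ be the open probability simplex, and put
$$V_t=\operatorname{rowspan}(A^t),\qquad U_t=V_1+\dots+V_t,\qquad \mathcal M_t=\{p\in\Delta:\log p\in U_t\}.$$
The **partition model** represented by $A$ is $\mathcal M_A=\mathcal M_k$. The number $\bar m$ of distinct columns of $A$ depends only on the model. We write $\mathbf 1_B$ for the indicator vector of $B\subset[m]$ and set $p(B)=\langle p,\mathbf 1_B\rangle$. Products, quotients and logarithms of vectors are coordinatewise.

**Proposition 2.1** (Birch's theorem, see [Sul18, Section 7.3]). *For data $d\in\Delta$, the MLE $\pi_t(d)$ in $\mathcal M_t$ exists. It is the unique $p\in\mathcal M_t$ with $\langle p,u\rangle=\langle d,u\rangle$ for all $u\in U_t$.*

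The model $\mathcal M_A$ is **rational** if $\pi_k$ is a rational function of $d$.

### 2.2 Iterative Proportional Scaling

The algorithm starts at the uniform distribution $p^0$ and sets
$$p^t_j=p^{t-1}_j\,\frac{d(B)}{p^{t-1}(B)},\qquad\text{where $B$ is the block of $A^t$ containing $j$.}$$
For $t>k$ the partitions are reused cyclically. For $t\le k$, induction shows that $p^t(d)\in\mathcal M_t$ and that $p^t(d)$ depends only on the numbers $\langle d,u\rangle$ with $u\in U_t$.

**Definition 2.2.** IPS is **exact at step** $t\le k$ if $p^t(d)=\pi_t(d)$ for all $d\in\Delta$. It **converges in one cycle** if it is exact at step $k$. It **terminates after $N$ steps** if $p^N(d)=\pi_k(d)$ for all $d\in\Delta$.

**Remark 2.3.** Termination after $N$ steps is the identity of rational functions $Ap^N(d)=Ad$. So if IPS reaches the MLE in finitely many steps for a set of data of positive measure, then it terminates after $N$ steps for some $N$, and the model is rational. Non-cyclic schedules need no separate treatment, since any finite schedule is one cycle of another multipartition matrix.

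### 2.3 The Generalized Running Intersection Property

Fix $t\ge2$. A **history** is a maximal set of columns that agree in $A^1,\dots,A^{t-1}$.

**Definition 2.4** ([CLR]). The matrix $A$ satisfies the **GRIP** if the following hold for each $t\in\{2,\dots,k\}$.

- (G1) For each block $B$ of $A^t$, the ratio $|H\cap B|/|H|$ is the same for all histories $H$ that meet $B$.
- (G2) The sets of blocks of $A^t$ met by any two histories are equal or disjoint. These sets are the **florets**.
- (G3) If $Z$ is the union of the blocks in a floret, then $\mathbf 1_Z\in U_{t-1}$.

**Theorem 2.5** ([CLR]). *If $A$ satisfies the GRIP, then IPS converges in one cycle.*

This theorem will also follow from Proposition 3.3 and Theorem 3.7.

### 2.4 The Maximum Likelihood Degree

This subsection is needed only from Section 4.2 on. For a nonzero Laurent polynomial $f$ in $x_1,\dots,x_n$, consider the rational map
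$$D_f=(x_1\partial_1f/f,\dots,x_n\partial_nf/f):(\mathbb C^*)^n\dashrightarrow\mathbb C^n .$$
Let $\operatorname{MLdeg}(f)$ be the number of preimages of a general point. It is an upper bound for the number of nondegenerate preimages of any point.

Call $f$ **full** if its Newton polytope has dimension $n$. If $f$ is not full, then $\operatorname{MLdeg}(f)=0$. If $f$ is full with positive coefficients, then $\operatorname{MLdeg}(f)\ge1$. Indeed, at a positive point the Jacobian of $D_f$ in logarithmic coordinates is a positive definite covariance matrix.

**Theorem 2.6** ([Huh13, Theorem 1]). *We have $\operatorname{MLdeg}(f)=(-1)^n\chi\big((\mathbb C^*)^n\setminus\{f=0\}\big)$, where $\chi$ is the topological Euler characteristic.*

The next lemma is the Horn uniformization of Kapranov [Kap91] and Huh [Huh14]. We recall the proof because we need it over a function field.

**Lemma 2.7.** *Let $K$ be a field of characteristic zero and $f\in K[y_1^{\pm1},\dots,y_n^{\pm1}]$. Suppose $D_f$ has a rational inverse $y(u)$, and put $y_0(u)=1/f(y(u))$. Then there are $\varphi_0,\dots,\varphi_n\in K^*$ and a finite set $\mathcal H$ of nonconstant affine forms $h=h_0+\sum_i h_iu_i$ with integer coefficients such that*
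$$y_i(u)=\varphi_i\prod_{h\in\mathcal H}h(u)^{h_i}\qquad(0\le i\le n).$$

*Proof.* By the chain rule, $\mathrm d\log y_0+\sum_iu_i\,\mathrm d\log y_i=0$. Let $\rho\in K[u]$ be irreducible, let $h_i$ be the order of $y_i$ along $\rho$, and put $h=h_0+\sum_i h_iu_i$. The identity shows that $h\,\mathrm d\rho/\rho$ has no pole along $\rho$. So $\rho$ divides $h$, and $h$ is zero or a constant multiple of $\rho$. ∎

## 3 Factorized Running Intersection Property

Fix $t\ge2$. Introduce a variable $\theta^s_I$ for each $s<t$ and each block $I$ of $A^s$. For a column $j$, let $\theta^{(j)}$ be the product of the $t-1$ variables $\theta^s_I$ with $j\in I$. For $B\subset[m]$ put
$$f_B=\sum_{j\in B}\theta^{(j)}.$$
This polynomial is multilinear, so it has no repeated factors.

**Definition 3.1.** The **zone** $Z_g$ of an irreducible polynomial $g\in\mathbb R[\theta]$ is the union of the blocks $B$ of $A^t$ for which $g$ divides $f_B$. Consider the condition
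$$\mathbf 1_{Z_g}\in U_{t-1}\quad\text{for every irreducible }g.\tag{$F_t$}$$
The matrix $A$ satisfies the **factorized running intersection property**, or **FRIP**, if $(F_t)$ holds for $t=2,\dots,k$.

**Remark 3.2.** The FRIP can be tested in polynomial time. Two distinct variables $x,y$ occurring in a multilinear polynomial $f$ belong to the same irreducible factor exactly when $f\,\partial_x\partial_yf\ne\partial_xf\,\partial_yf$; see [SV10]. Each $f_B$ has at most $m$ terms, so this test finds the zones efficiently. The rest is linear algebra.

**Proposition 3.3.** *The GRIP implies the FRIP. For $k=2$ the two properties are equivalent.*

*Proof.* Assume the GRIP and let $Z$ be the union of a floret. By (G2), $Z$ is a union of histories, each of which meets every block $B$ of the floret. By (G1), $f_B$ is a constant multiple of $f_Z$. Hence each zone is a disjoint union of such sets $Z$, and (G3) gives $(F_t)$.

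For $t=2$ the polynomials $f_B$ are linear, so a nonempty zone $Z$ is the union of a class of blocks with proportional $f_B$. Condition $(F_2)$ says that $Z$ is a union of histories. Each history $H\subset Z$ then meets exactly the blocks $B\subset Z$, with $|H\cap B|/|H|=|B|/|Z|$. This is the GRIP. ∎

**Example 3.4.** Take four binary variables and the margins $[12],[34],[23]$, in this order. For $t=2$ all the $f_B$ coincide, so $(F_2)$ holds. For $t=3$ and $B=\{x_2=b,\ x_3=c\}$ we get
$$f_B=(\theta^1_{0b}+\theta^1_{1b})(\theta^2_{c0}+\theta^2_{c1}).$$
The zones are the sets $\{x_2=b\}$ and $\{x_3=c\}$, so $(F_3)$ holds. On the other hand, each history is a single column, so each floret is a single block $B$. Since $\mathbf 1_B\notin U_2$, the GRIP fails.

For $q\in\Delta$ let $\langle u,v\rangle_q=\sum_jq_ju_jv_j$, and let $E_q$ be the orthogonal projection onto $V_t$ for this inner product. On a block $B$ of $A^t$, the vector $E_qu$ equals the conditional mean $\sum_{j\in B}q_ju_j/q(B)$.

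**Lemma 3.5.** *Condition $(F_t)$ holds if and only if $E_q(U_{t-1})\subset U_{t-1}$ for all $q\in\mathcal M_{t-1}$.*

*Proof.* The points of $\mathcal M_{t-1}$ are the distributions $q_j\propto\theta^{(j)}$ with $\theta$ positive. For a block $I$ of $A^s$ with $s<t$, write $\delta=\theta^s_I\,\partial/\partial\theta^s_I$. The value of $E_q\mathbf 1_I$ on $B$ is $\delta f_B/f_B$. Therefore
$$E_q\mathbf 1_I=\sum_g\frac{\delta g}{g}(\theta)\,\mathbf 1_{Z_g},\tag{1}$$
where $g$ runs over the irreducible factors of the $f_B$, up to scaling. The vectors $\mathbf 1_I$ span $U_{t-1}$, so $(F_t)$ implies the inclusion.

Conversely, assume the inclusion, and let $z$ be orthogonal to $U_{t-1}$ in the standard inner product. Pairing (1) with $z$, for all $s$, $I$ and $\theta$, gives $\sum_gz(Z_g)\,\mathrm d\log g=0$. Logarithmic differentials of non-proportional irreducible polynomials are linearly independent. So $z(Z_g)=0$ for all $g$ and all such $z$, which is $(F_t)$. ∎

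The next result makes no assumption on the earlier steps of the algorithm.

**Proposition 3.6.** *IPS is exact at step $t\ge2$ if and only if $(F_t)$ holds and*
$$\log\big(p^{t-1}(q)/q\big)\in V_t\quad\text{for all }q\in\mathcal M_{t-1}.\tag{2}$$

*Proof.* Assume $(F_t)$ and (2). Let $d\in\Delta$ and $q=\pi_{t-1}(d)$. Then $p^{t-1}(d)=p^{t-1}(q)$, and by (2) this vector is proportional to $q$ on each block $B$ of $A^t$. Hence $p^t_j=q_j\,d(B)/q(B)$ for $j\in B$. For $u\in U_{t-1}$, Lemma 3.5 gives $E_qu\in U_{t-1}$, and so
$$\langle p^t,u\rangle=\langle d,E_qu\rangle=\langle q,E_qu\rangle=\langle q,u\rangle=\langle d,u\rangle .$$
The equality $\langle p^t,u\rangle=\langle d,u\rangle$ also holds for $u\in V_t$. By Proposition 2.1, $p^t=\pi_t(d)$.

Now assume exactness at step $t$, and let $q\in\mathcal M_{t-1}$. Then $p^t(q)=q$, which gives (2). Let $v\in U_t$ be orthogonal to $U_{t-1}$ with respect to $\langle\cdot,\cdot\rangle_q$. We claim that $v\in V_t$.

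For small $\varepsilon$, the vector $d_\varepsilon=q(1+\varepsilon v)$ lies in $\Delta$ and has the same pairings with $U_{t-1}$ as $q$. So $p^{t-1}(d_\varepsilon)$ does not depend on $\varepsilon$, and therefore
$$w:=\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}\log p^t(d_\varepsilon)\in V_t .$$
By exactness, $\langle p^t(d_\varepsilon),u\rangle=\langle d_\varepsilon,u\rangle$ for all $u\in U_t$. Differentiating gives $\langle w,u\rangle_q=\langle v,u\rangle_q$ for all $u\in U_t$. Hence $v=w\in V_t$, as claimed.

Finally let $u\in U_{t-1}$. Then $E_qu\in U_t$, and $\langle E_qu,v\rangle_q=\langle u,v\rangle_q=0$ for every $v$ as above. So $E_qu\in U_{t-1}$, and Lemma 3.5 gives $(F_t)$. ∎

**Theorem 3.7.** *IPS is exact at every step $t=1,\dots,k$ if and only if $A$ satisfies the FRIP. In particular, the FRIP implies convergence in one cycle.*

*Proof.* The first step is always exact, and exactness at step $t-1$ implies (2). Now apply Proposition 3.6 for $t=2,\dots,k$. ∎

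With Example 3.4, this answers Question 1 of [CLR] in the negative. With Proposition 3.3, it shows that for $k=2$ one-cycle convergence is equivalent to the GRIP, as was stated without proof in [CLR].

For $k=3$ the last partition can repair an inexact second step, for instance when $A^3$ is the identity matrix. We now determine exactly when it does. Form the table $c_{IJ}=|I\cap J|$, where $I$ is a block of $A^1$ and $J$ is a block of $A^2$. A **row class** is the union of a maximal set of blocks $I$ whose rows in this table are proportional. **Column classes** are defined in the same way from the blocks $J$. A column class is **mixed** if it meets at least two row classes.

**Theorem 3.8.** *Let $k=3$. Then IPS converges in one cycle if and only if $(F_3)$ holds and, for every row class $R$ and every mixed column class $S$, the set $R\cap S$ is a union of blocks of $A^3$.*

*Proof.* By Proposition 3.6 we must determine when $V_3$ contains the span $W$ of the vectors $\log(p^2(q)/q)$ with $q\in\mathcal M_2$. Write $q_j\propto\theta_I\xi_J$ for $j\in I\cap J$, with arbitrary positive $\theta$ and $\xi$. Put
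$$\eta_I(\xi)=\frac1{|I|}\sum_Jc_{IJ}\xi_J,\qquad L_J(\theta)=\sum_Ic_{IJ}\theta_I .$$
Then $p^1_j\propto\theta_I\eta_I$, and
$$\frac{p^2_j}{q_j}=\eta_I\,\frac{L_J(\theta)}{L_J(\theta\eta)}\qquad(j\in I\cap J).\tag{3}$$
The form $\eta_I=\eta_R$ depends only on the row class of $I$, and different classes give non-proportional forms. Likewise each column class $S$ has a form $L_S$, defined up to scaling, and these forms are pairwise non-proportional.

Let $\Gamma$ be the union of the mixed column classes. Outside $\Gamma$ the ratio (3) equals $1$. So a vector $z$ is orthogonal to $W$ exactly when
$$\sum_Rz(R\cap\Gamma)\log\eta_R(\xi)+\sum_{S\text{ mixed}}z(S)\log\frac{L_S(\theta)}{L_S(\theta\eta(\xi))}=0\tag{4}$$
for all positive $\theta,\xi$.

If $S'$ is mixed, then the linear form $\theta\mapsto L_{S'}(\theta\eta(\xi))$ has two nonzero coefficients whose ratio depends on $\xi$. Hence it is not divisible by any $L_S(\theta)$. Differentiating (4) and taking the residue along $L_S(\theta)=0$ therefore gives $z(S)=0$ for each mixed $S$. What remains of (4) gives $z(R\cap\Gamma)=0$ for all $R$. Conversely, these equations imply (4).

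Thus $W$ is spanned by the vectors $\mathbf 1_S$ with $S$ mixed and the vectors $\mathbf 1_{R\cap\Gamma}$. These all lie in $V_3$ if and only if all the sets $R\cap S$ with $S$ mixed are unions of blocks of $A^3$. ∎

## 4 Model families satisfying the FRIP

### 4.1 Hierarchical models

Consider a contingency table in which each variable has at least two states, and let $C_1,\dots,C_k$ be sets of variables. Let the blocks of $A^t$ be the cells of the margin $C_t$. A family of sets is **decomposable** if it has a **junction tree**, that is, a tree on the sets in which those containing any given variable form a subtree.

**Proposition 4.1.** *IPS is exact at every step if and only if $C_1,\dots,C_t$ is decomposable for every $t\le k$.*

*Proof.* Fix $t\ge2$. Join two indices $s,s'<t$ if $C_s\cap C_{s'}\not\subset C_t$. For a connected component $K$ of this graph, put $\partial K=C_t\cap\bigcup_{s\in K}C_s$.

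For the block $B=\{x_{C_t}=y\}$, the polynomial $f_B$ is a constant times $\prod_Kg_{K,y}$. Here $g_{K,y}$ is the sum of $\prod_{s\in K}\theta^s_{x_{C_s}}$ over the states of the variables in $\bigcup_{s\in K}C_s\setminus C_t$.

Each $g_{K,y}$ is irreducible. Indeed, it is a linear form in each group of variables $\theta^s$, so a factorization would split $K$ into two parts whose cells can be combined freely. This is impossible, because the two parts share a variable outside $C_t$.

The polynomial $g_{K,y}$ determines, and is determined by, $K$ and $y_{\partial K}$. So the zones are the cells of the margins $\partial K$. The indicators of all cells of a margin lie in $U_{t-1}$ exactly when that margin is contained in some $C_s$ with $s<t$. Thus $(F_t)$ says:

$(*)$ each $\partial K$ is contained in some $C_s$ with $s<t$.

Suppose $C_1,\dots,C_t$ has a junction tree. Each $K$ lies in one of the subtrees obtained by deleting $C_t$, and the neighbor of $C_t$ in that subtree contains $\partial K$. So $(*)$ holds.

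Conversely, suppose $(*)$ holds and $C_1,\dots,C_{t-1}$ has a junction tree. Each $K$ spans a subtree. If $\partial K\subset C_s$, then the member of this subtree nearest to $C_s$ also contains $\partial K$. Attaching each subtree to $C_t$ at that member gives a junction tree for $C_1,\dots,C_t$. The result follows by induction and Theorem 3.7. ∎

Condition $(*)$ is the collapsibility criterion of Asmussen and Edwards [AE83], so $(F_t)$ can be viewed as its extension to partition models.

**Example 4.2.** Every subfamily of the edges of a forest is decomposable. Hence the margins of Example 3.4 satisfy the FRIP in all six orders. Now take three disjoint copies of that state space. Form three partitions of their union by using the three margins on each copy, shifted cyclically from one copy to the next. The FRIP and the GRIP can both be checked one copy at a time, and in any order some copy has $[23]$ last. So this matrix satisfies the FRIP in every order of its partitions and the GRIP in none.

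### 4.2 Rational partition models

From now on we assume $\bar m\ge2$. The following objects are a form of the selective sum-product networks used in machine learning [PD11, PGD14].

**Definition 4.3.** A **decision network** is a finite ordered set of **nodes**, the first of which is the **root**. Each node has a nonempty set of **branches**, and each node other than the root has at least two. Each branch $e$ has a weight $w_e>0$ and a set $\operatorname{ch}(e)$ of later nodes, its children. We call $e$ a **parent branch** of its children.

In a **run**, the root is active, and each active node in turn chooses one of its branches, which activates the children of that branch. We require that every node is active in some run and that no run activates a node twice. The network is **reduced** if every node other than the root has at least two parent branches.

The network **represents** $\mathcal M_A$ if its runs correspond bijectively to the distinct columns of $A$ in such a way that:

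- (N1) the multiplicity of a column is proportional to the product of the weights chosen in its run;
- (N2) the vectors $\mathbf 1_{[e]}$ span $\operatorname{rowspan}(A)$, where $[e]$ is the set of columns whose run chooses $e$.

A **path** is a sequence of branches, each belonging to a child of the previous one. A run activates each of its active nodes along a unique path from the root. Any other run using that path activates the node too, whatever it chooses elsewhere. Two nodes are **co-active** if some run activates both. For every node $\beta$ other than the root,
$$\sum_{e\text{ branch of }\beta}\mathbf 1_{[e]}=\sum_{e:\ \beta\in\operatorname{ch}(e)}\mathbf 1_{[e]}.\tag{5}$$
For the root, the sum on the left is the all-ones vector $\mathbf 1$.

**Example 4.4.** Let $r\ge2$. The triangular table has cells $(i,j)$ with $1\le i\le j\le r$, and its model is given by the partitions into rows and into columns. This is a classical rational model [BF69]. It is represented by a network with a root and nodes $1,\dots,r-1$, with all weights equal to $1$. The root chooses the row $i$, and activates node $i$ if $i<r$. Node $t$ either stops, giving $j=t$, or continues, activating node $t+1$ if $t+1<r$. A run that never stops has $j=r$.

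A **leveling** of a network is a map from its nodes onto $\{1,\dots,L\}$ such that levels increase along paths and distinct co-active nodes have different levels. It defines a multipartition matrix with $L$ partitions. The blocks of the $\ell$-th partition are the sets $[e]$ for the branches at level $\ell$, together with one **remainder block** containing all other columns, if there are any.

**Lemma 4.5.** *If a network represents $\mathcal M_A$, then the matrix of any leveling represents $\mathcal M_A$ and satisfies the GRIP.*

*Proof.* The rowspan is correct by (N2). A history at step $\ell$ corresponds to the choices made at levels below $\ell$. These choices determine which node of level $\ell$ is active, if any. So the florets are the sets of branches of the individual nodes, and the remainder block by itself. This gives (G2), and (5) gives (G3).

Define $W_\beta=\sum_ew_e\prod_{\gamma\in\operatorname{ch}(e)}W_\gamma$ recursively, summing over the branches of $\beta$. No node is activated twice. So, by backward induction, the completions of a partial run have total weight $\prod_\gamma W_\gamma$, where $\gamma$ ranges over the active nodes that have not yet chosen. By (N1), for any history $H$ that activates $\beta$ and any branch $e$ of $\beta$,
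$$\frac{|H\cap[e]|}{|H|}=\frac{w_e\prod_{\gamma\in\operatorname{ch}(e)}W_\gamma}{W_\beta}.$$
This does not depend on $H$. For the remainder block the ratio is $1$. Hence (G1) holds. ∎

We next show that every rational partition model comes from a network. For $\lambda\in\mathbb Z^n$, the **width** $\operatorname{wd}_\lambda(f)$ of a Laurent polynomial is the difference between the largest and smallest values of $\lambda$ on its support. Widths add under multiplication.

Call $f$ **binary** if it has positive coefficients and the vectors $\lambda\in\mathbb Z^n$ with $\operatorname{wd}_\lambda(f)\le1$ span $\mathbb Q^n$. Both this property and $\operatorname{MLdeg}(f)$ are unchanged by multiplication by monomials and by invertible monomial changes of coordinates. We use these operations freely.

**Lemma 4.6.** *Let $f$ be binary.*

1. *Any nonempty sum of terms of $f$ is binary.*
2. *The polynomial $f$ is squarefree, and its irreducible factors over $\mathbb C$ can be scaled to be binary.*
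3. *The support of $f$ contains no three points $\omega,\ \omega+v,\ \omega+2v$ with $v\neq0$.*

*Proof.* Parts 1 and 3 follow directly from the definition. If $f=gg'$, then each $\lambda$ of width at most one on $f$ has width zero on $g$ or on $g'$. So no nonzero vector is parallel to both Newton polytopes. It follows that $g$ and $g'$ are coprime, and that the coefficients of $f$ are exactly the products of a coefficient of $g$ with a coefficient of $g'$. Hence both factors can be scaled to have positive coefficients. ∎

Step 1 of the next proof adapts an argument used for plane curves in [BRS10].

**Lemma 4.7.** *Let $f$ be a squarefree product of binary polynomials in $n\ge1$ variables with $\operatorname{MLdeg}(f)=1$. Then $\operatorname{wd}_\lambda(f)=1$ for some $\lambda\in\mathbb Z^n$.*

*Proof.* We use induction on $n$. The polynomial $f$ is full. If it is irreducible, then it is binary and we are done. So assume that $f$ is reducible.

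*Step 1: some irreducible factor of $f$ is not full.* By Lemma 2.7, the inverse of $D_f$ has the form $x_i(u)=\varphi_i\prod_hh(u)^{h_i}$. Let $g$ be a full irreducible factor. For $h\in\mathcal H$, the function $h\circ D_f$ differs from $\big(\sum_ih_ix_i\partial_ig\big)/g$ by a function with no pole along $\{g=0\}$. The numerator has its support inside that of $g$. If $g$ divided it, the quotient would be constant, and so $(h_1,\dots,h_n)$ would have width zero on $g$. This is impossible, so each $h\circ D_f$ has a simple pole along $\{g=0\}$.

Since $x_i$ has no zero or pole there, we get $\sum_hh_i=0$ for $1\le i\le n$. Thus $x(u)$ extends to a morphism into the torus on the open subset of $\mathbb P^n$ where none of the homogenized forms $h$ vanishes. The map $D_f$ sends a general point of $\{g=0\}$ to a point at infinity in this open set. Therefore $\{g=0\}$ lies in the closure of the image of the hyperplane at infinity under $x(u)$. That closure is irreducible of dimension at most $n-1$, so at most one factor is full. In particular, the reducible case does not occur for $n=1$.

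Write $f=gg'$ with $g$ irreducible, binary and not full. Choose coordinates $x=(x',y)$ in which $g$ is a full polynomial in $x'$ alone. Both groups of variables are nonempty.

*Step 2: for general $x'$, the polynomial $f(x',\cdot)$ has ML degree one.* Its ML degree $\mu$ equals that of $g'(x',\cdot)$. For positive $x'$ the latter is full with positive coefficients, so $\mu\ge1$. Choose a general point $x'_0$ and a general vector $u''$. Then $D_g$ has nonsingular Jacobian at $x_0'$, and $D_{g'(x'_0,\cdot)}=u''$ has $\mu$ nondegenerate solutions. For a positive integer $s$, consider the system
$$D_{g^sg'}(x',y)=\big(s\,D_g(x'_0),\ u''\big).$$
Divide the first group of equations by $s$ and let $s\to\infty$. The limiting system is $D_g(x')=D_g(x'_0)$ and $D_{g'(x',\cdot)}(y)=u''$. Its Jacobian is block triangular, so it has $\mu$ nondegenerate solutions with $x'=x_0'$. By the implicit function theorem, these persist for large $s$. Theorem 2.6 now gives
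$$\mu\le\operatorname{MLdeg}(g^sg')=\operatorname{MLdeg}(f)=1.$$

*Step 3: reduction to the variables $y$.* Apply Lemma 2.7 to $f$ as a polynomial in $y$ over $K=\mathbb C(x')$. We obtain $y_i(u)=\varphi_iY_i(u)$ with $\varphi_i\in K^*$ and $Y_i\in\mathbb Q(u)$. Put $F(z)=\varphi_0f(x',\varphi_1z_1,\varphi_2z_2,\dots)$. Then $F(Y_1,Y_2,\dots)=1/Y_0$. The map $(Y_1,Y_2,\dots)$ is birational and defined over $\mathbb Q$, so the coefficients $F_a$ of $F$ are rational numbers. Moreover $F$ is squarefree, $\operatorname{MLdeg}(F)=1$, and
$$f=\varphi_0^{-1}\sum_aF_a\prod_{i\ge1}(y_i/\varphi_i)^{a_i}.$$

Order the monomials in $x'$ lexicographically, and extend leading terms multiplicatively to $K^*$. After multiplying each $y_i$ by a monomial in $x'$, we may assume that the leading term of $\varphi_i$ is a constant $c_i$ for all $i\ge1$. The leading coefficient of $f$ with respect to $x'$ is then a constant multiple of $F(y_1/c_1,y_2/c_2,\dots)$. It is also the product of the leading coefficients of the binary factors of $f$, and by Lemma 4.6 these are binary polynomials in $y$.

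By induction, $F$ has width one for some $\lambda$. The support of $F$ is the projection of the support of $f$ to the exponents of $y$. Hence $f$ has width one for $(0,\lambda)$. ∎

**Proposition 4.8.** *Every rational partition model is represented by a reduced decision network in which every node has at least two branches.*

*Proof.* We first prove the following claim. Let $f$ be a squarefree product of binary polynomials in $n\ge0$ variables with $\operatorname{MLdeg}(f)=1$. Then in suitable monomial coordinates there are polynomials
$$g_i=P_i+x_iQ_i\qquad(1\le i\le n)$$
with two properties. Each of $P_i$ and $Q_i$ is a positive constant times a product of distinct $g_{i'}$ with $i'>i$. Every irreducible factor of $f$ is, up to a unit, one of the $g_i$.

The claim is trivial for $n=0$. For $n\ge1$, Lemma 4.7 gives coordinates in which $f=G\cdot(P_1+x_1Q_1)$. Here the second factor is irreducible and binary, and $G,P_1,Q_1$ do not involve $x_1$. Let $f'$ be the product of the distinct irreducible factors of $GP_1Q_1$. By Lemma 4.6 these can be taken to be binary.

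Project the complement of $\{f=0\}$ by forgetting $x_1$. Over $\{f'\ne0\}$ the fiber is $\mathbb C^*$ minus a point, which has Euler characteristic $-1$. Elsewhere the fiber is $\mathbb C^*$ or empty, with Euler characteristic $0$. By Theorem 2.6, $\operatorname{MLdeg}(f')=1$, and induction provides $g_2,\dots,g_n$. Each of $P_1,Q_1$ is binary, so it is a positive constant times a monomial times a product of distinct $g_i$. We remove the two monomials by dividing by the first and absorbing their ratio into $x_1$. This proves the claim.

Now let $\mathcal M_A$ be rational. Identify the lattice generated by the differences of the columns of $A$ with $\mathbb Z^n$. Let $\omega_j\in\mathbb Z^n$ be column $j$ minus column $1$, and put $f=\sum_jx^{\omega_j}$. The rowspan of $A$ consists of the affine functions of $\omega_j$, and the rows of $A$ show that $f$ is binary.

The MLE is $p_j=x^{\omega_j}/f(x)$, where $x$ is the positive solution of $D_f(x)=\sum_jd_j\omega_j$. Each $x_i$ is a Laurent monomial in $p$, hence a rational function of $d$. Restricting $d$ to a general affine subspace of dimension $n$ gives a rational right inverse of $D_f$. So $D_f$ is birational and the claim applies. Up to a monomial and a positive constant, $f=\prod_{i\in T}g_i$ for some $T\subset[n]$.

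Define a network with a root and nodes $1,\dots,n$. The root has one branch, of weight $1$ and with children $T$. Node $i$ has two branches, whose weights and children are read off from $P_i$ and from $Q_i$.

Expand $f$ by substituting for $g_1,g_2,\dots$ in turn. There is no cancellation, and every $P_i$ and $Q_i$ has a positive constant term. If $g_i^2$ appeared in a term at the $i$-th stage, then the support of $f$ would violate Lemma 4.6(3). So no run activates a node twice. Every node is active in some run, because $f$ is full.

The terms of the complete expansion correspond to runs, and $x_i$ occurs in a term exactly when the run chooses the second branch of node $i$. The exponent determines the run, so (N1) holds. The vector $\mathbf 1$ and the indicators of the second branches span the rowspan. By (5) and induction on $i$, the indicators of the first branches lie in it as well. So (N2) holds.

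Suppose a node $\beta$ has only one parent branch $e$. Delete $\beta$, and replace $e$ by one new branch for each branch $e'$ of $\beta$. The new branch has weight $w_ew_{e'}$ and children $(\operatorname{ch}(e)\setminus\{\beta\})\cup\operatorname{ch}(e')$. This preserves the runs, (N1) and (N2). Repeating the operation gives a reduced network.

If the root is the only node left, it has $\bar m\ge2$ branches. Otherwise it carries all parent branches of the second node, of which there are at least two. ∎

## 5 The number of steps

Call a nonempty set $E\subsetneq[m]$ **essential** if the vectors in $\operatorname{rowspan}(A)$ that vanish outside $E$ are exactly the multiples of $\mathbf 1_E$. This notion depends only on the model.

**Lemma 5.1.** *If IPS terminates after $N$ steps, then every essential set is a block of a partition used in these steps.*

*Proof.* Let $E$ be essential. A block contained in $E$ must equal $E$, so suppose that no block used is contained in $E$. Let $d\in\Delta$ tend to the uniform distribution on $[m]\setminus E$. Then $d(B)$ has a positive limit for every block $B$ used. By induction, each of $p^1,\dots,p^N$ tends to a strictly positive vector. But $\mathbf 1_E$ lies in the rowspan, so $p^N(E)=d(E)\to0$. This is a contradiction. ∎

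**Lemma 5.2.** *In a network as in Proposition 4.8, the sets $[e]$ are essential and pairwise distinct.*

*Proof.* Fix $e$, and at each node fix a default branch different from $e$. Every node other than the root has a parent branch different from $e$, so every node is reached by a path avoiding $e$.

Let $e'\ne e$ be a branch of a node $\beta$. Follow such a path to $\beta$, choose $e'$ there, and choose defaults elsewhere. This run uses $e'$ and avoids $e$, so $[e']\ne[e]$.

By (5), every $v$ in the rowspan can be written as $c\,\mathbf 1+\sum c_{e'}\mathbf 1_{[e']}$, with the sum over the non-default branches. Suppose $v$ vanishes outside $[e]$. For a non-default branch $e'\ne e$, compare the run above with the run that follows the same path and chooses defaults everywhere else, including at $\beta$. Both avoid $e$, and their values of $v$ differ by $c_{e'}$. So $c_{e'}=0$. The run that always chooses the default gives $c=0$. Hence $v=c_e\mathbf 1_{[e]}$. ∎

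We can now prove a converse to Theorem 2.5 that holds for every multipartition matrix.

**Theorem 5.3.** *Suppose IPS on $A$ terminates after $N$ steps. Then $\mathcal M_A$ is represented by a matrix that satisfies the GRIP and has at most $N^2$ partitions, each consisting of rows of $A$ and at most one further row.*

*Proof.* The model is rational, so take a network as in Proposition 4.8. By Lemmas 5.1 and 5.2, each $[e]$ is a block of the partition used at some step $\tau(e)\in[N]$. Distinct branches chosen in a common run give distinct intersecting sets, so they have different values of $\tau$. In particular, a run activates at most $N$ nodes.

Let $\operatorname{depth}(\beta)\in[N]$ be the largest number of nodes on a path from the root to $\beta$, counting both ends. Fix a branch $e_\beta$ of each node $\beta$. If $\beta\ne\gamma$ are co-active and have the same depth, then neither lies on a path to the other. So some run chooses both $e_\beta$ and $e_\gamma$, and therefore $\tau(e_\beta)\ne\tau(e_\gamma)$.

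Ranking the pairs $(\operatorname{depth}(\beta),\tau(e_\beta))$ lexicographically thus gives a leveling with at most $N^2$ levels. Apply Lemma 4.5. Apart from the remainder blocks, all blocks of the resulting matrix are blocks of $A$. ∎

The number $\kappa(\bar m)$ defined in the introduction is the largest integer $L$ with $L(L+1)/2+1\le\bar m$. In particular, $\kappa(\bar m)<\sqrt{2\bar m}$.

**Theorem 5.4.** *Let $\bar m\ge2$.*

1. *Every rational partition model with $\bar m$ distinct columns has a GRIP representation with at most $\kappa(\bar m)$ partitions.*
2. *If $\bar m=r(r+1)/2$, then there is such a model for which IPS does not terminate in fewer than $\kappa(\bar m)$ steps on any representation. For every other $\bar m$, the same holds with $\kappa(\bar m)-1$ in place of $\kappa(\bar m)$.*

*Proof.* (1) Take a network as in Proposition 4.8 and go through its nodes in order. Give $\beta$ the least positive level that exceeds the levels of the nodes carrying its parent branches and differs from the levels of all earlier nodes co-active with $\beta$.

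*Claim A: a node $\beta$ of level $\ell$ is co-active with a node of each level $\ell'<\ell$.*

We use induction on $\ell$. Let $\alpha$ have the highest level among the nodes carrying a parent branch of $\beta$. If $\ell'$ exceeds the level of $\alpha$, the claim follows from the minimality of $\ell$. If $\ell'$ is the level of $\alpha$, take $\alpha$ itself. Otherwise, by induction, some run activates $\alpha$ and a node $\gamma$ of level $\ell'$. The path to $\gamma$ does not pass through $\alpha$. So we can keep the paths to $\alpha$ and $\gamma$ and choose at $\alpha$ a branch that activates $\beta$. This proves Claim A.

In particular no level is skipped, so we have a leveling, say with $L$ levels. Reorder the nodes by level. A **partial run through level $\ell$** is the restriction of a run to the nodes of level at most $\ell$.

*Claim B: a node $\beta$ of level $\ell\ge2$ is activated by at least $\ell$ partial runs through level $\ell-1$.*

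Let $X$ be the set of nodes other than $\beta$ that lie on paths from the root to $\beta$. Let $Y$ be the set of nodes outside $X$ that have level below $\ell$ and are co-active with $\beta$. By Claim A, $|X|+|Y|\ge\ell-1$.

We first find $|X|+1$ paths from the root to $\beta$. The set $X\cup\{\beta\}$ contains $|X|$ nodes other than the root. Mark one parent branch of each. Tracing marked branches back from $\beta$ gives one path. Since the network is reduced, each of these $|X|$ nodes $\alpha$ also has an unmarked parent branch. Extend it back to the root by marked branches, and forward from $\alpha$ to $\beta$ in any way. On the resulting path, $\alpha$ is the first node entered by an unmarked branch. So the $|X|+1$ paths are distinct.

Fix a default branch at each node, and complete each of these paths to a partial run by choosing defaults off the path. These partial runs are distinct, because a run activates $\beta$ along only one path. None of them makes a non-default choice outside $X$.

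For each $\gamma\in Y$, start from a run that activates $\gamma$ and $\beta$, and keep its paths to these two nodes. Choose a non-default branch at $\gamma$ and defaults at all remaining nodes. The resulting partial run activates $\beta$, and $\gamma$ is its last node outside $X$ with a non-default choice. This gives $|Y|$ further partial runs. In total we have at least $|X|+1+|Y|\ge\ell$, which proves Claim B.

Let $m_\ell$ be the number of partial runs through level $\ell$. Then $m_1\ge2$. Every partial run through level $\ell-1$ extends to level $\ell$, and those that activate a node of level $\ell$ extend in at least two ways. By Claim B, $m_\ell\ge m_{\ell-1}+\ell$ for $\ell\ge2$. Hence
$$\bar m=m_L\ge2+\sum_{\ell=2}^L\ell=\frac{L(L+1)}2+1 .$$
So $L\le\kappa(\bar m)$, and Lemma 4.5 gives the required matrix.

(2) The triangular table of Example 4.4 has $\bar m=r(r+1)/2$ and $\kappa(\bar m)=r-1$. It is rational by Lemma 4.5 and Theorem 2.5. For $1\le t<r$ let
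$$E_t=\{(i,j):i\le t<j\}.$$
The indicator of $E_t$ is $\mathbf 1_{\{i\le t\}}-\mathbf 1_{\{j\le t\}}$, which lies in the rowspan.

Suppose $v_{ij}=a_i+b_j$ vanishes outside $E_t$. Column $t$ and row $t+1$ of the table both lie outside $E_t$. So $a_i=-b_t$ for $i\le t$, and $b_j=-a_{t+1}$ for $j>t$. Thus $v$ is constant on $E_t$, and $E_t$ is essential.

The $r-1$ sets $E_t$ are distinct and all contain the cell $(1,r)$, so no partition has two of them as blocks. By Lemma 5.1, IPS needs at least $r-1$ steps on any representation.

For general $\bar m$, let $r$ be maximal with $r(r+1)/2\le\bar m$, so that $\kappa(\bar m)\le r$. Add $\bar m-r(r+1)/2$ states to the triangular table, each forming a singleton block in both partitions. In the network these are additional branches of the root without children, so the model is still rational. The sets $E_t$ remain essential, and at least $r-1\ge\kappa(\bar m)-1$ steps are needed. ∎

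## 6 Discussion

We have characterized the matrices on which IPS is exact at every step, and the matrices with at most three partitions on which it converges in one cycle. We have also determined the worst-case number of steps for a rational partition model. The answer is exact when $\bar m$ is a triangular number and within one otherwise. Two problems remain.

**Question 1.** Is there a combinatorial characterization of one-cycle convergence for $k\ge4$?

By Proposition 3.6, condition $(F_k)$ is always necessary. What is missing is a description of the span of the vectors $\log(p^{k-1}(q)/q)$ for $q\in\mathcal M_{k-1}$. This span is zero when the first $k-1$ partitions satisfy the FRIP, and the proof of Theorem 3.8 computes it for $k=3$. In general, one would have to control cancellations among the errors made in several consecutive inexact steps.

**Question 2.** Can the bound $N^2$ in Theorem 5.3 be replaced by a bound linear in $N$?

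A positive answer would mean that, for each individual model, the shortest GRIP representation is within a constant factor of the shortest terminating run of IPS.
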